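\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{On the Chern numbers of singular complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Complete intersections, Fulton--Johnson classes, Milnor classes, geometric genus, volume of a singularity, Lech's inequality.}

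\begin{abstract}
The virtual Chern numbers of a singular complete intersection differ from the invariants of a resolution by local terms. For the Todd number the local term is the geometric genus, and for $c_1^n$ it is the volume of the singularity. We prove that the volume is at most $4^n(2n)!$ times the geometric genus, in every dimension $n$ and every codimension, and we bound all plurigenera in the same way. This comes from a form of Lech's inequality, valid on every complex variety, in which the multiplicity of the variety is replaced by a correction read off from its Jacobian matrix. For ideals contained in the Jacobian ideal we find the optimal constant. As applications we bound the leading Milnor class by the cycle of the singular scheme, and we give a criterion in terms of Chern numbers for a singular complete intersection to be of general type.
\end{abstract}

\maketitle

\section*{Introduction}

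A local complete intersection $X$ of dimension $n$ has a virtual tangent bundle $\tau(X)$, and the Chern classes of this bundle give the Fulton--Johnson class $c^{FJ}(X)$. These classes do not change when $X$ is deformed, so one measures the singularities by comparing them with invariants that do. The comparison with the Schwartz--MacPherson class gives the Milnor class
$$\mathcal M(X)=(-1)^n\big(c^{FJ}(X)-c^{SM}(X)\big),$$
which for isolated singularities is the sum of the Milnor numbers \cite{SS}. Much of what is known for hypersurfaces is difficult to carry over to higher codimension. Callejas-Bedregal, Morgado and Seade \cite{CMS} do this for Milnor classes under a transversality hypothesis.

The Milnor number is the local correction to the Chern number $c_n$. Here we compare the corrections to two other Chern numbers, the Todd number and $c_1^n$, with no transversality hypothesis and uniformly in the codimension.

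Assume $X$ is normal and let $\pi:Y\to X$ be a resolution. The \emph{adjoint ideal} $\fa$ is defined by $\pi_*\omega_Y=\fa\cdot\omega_X$, and it cuts out the non-rational locus of $X$. At an isolated point $x$ of this locus, with local ring $(\cO,\fm)$, put
$$p_g=\ell(\cO/\fa),\qquad \gamma_m=\ell\big(\omega_X^{\otimes m}/\pi_*\omega_Y^{\otimes m}\big)_x,\qquad \vol(X,x)=\limsup_{m\to\infty}\frac{n!\,\gamma_m}{m^n},$$
where $\ell$ denotes length. These are the geometric genus, Kn\"oller's plurigenera and the associated volume \cite{Kn,Ish}. We write $e(I)$ for the Hilbert--Samuel multiplicity of an ideal $I$. Our main result is:

\begin{Thm}\label{main}
Let $X$ be a normal complex algebraic variety of dimension $n\ge2$ which is a local complete intersection. Let $x$ be an isolated point of its non-rational locus, for instance any non-rational isolated singularity. Set $\kappa_n=4^n(2n)!$. Then:
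\begin{itemize}
\item[(i)] $p_g\le e(\fa)\le \kappa_n\,p_g$;
\item[(ii)] $\gamma_m\le \kappa_n\binom{m+n-1}{n}\,p_g$ for all $m\ge1$;
\item[(iii)] $\vol(X,x)\le \kappa_n\,p_g$.
\end{itemize}
\end{Thm}

Part (iii) is a local inequality of Bogomolov--Miyaoka--Yau type, bounding $c_1^n$ by the Todd number. The constant depends on neither the multiplicity nor the embedding dimension. No such constant exists for Gorenstein singularities, even for surfaces (Remark \ref{gor}).

Lech's inequality \cite{Lech} states that $e(I)\le n!\,e(\fm)\,\ell(\cO/I)$ for every $\fm$-primary ideal $I$. For a complete intersection of embedding codimension $r$ the factor $e(\fm)$ is at least $2^r$, and the problem is to remove it. We do so on an arbitrary variety. Let $\Jac$ be the Jacobian ideal of $X$, and let a bar denote integral closure. On a general variety $\fa$ stands for the Mather--Jacobian multiplier ideal, recalled in Section \ref{sec-adj}. Let $S(\cdot,\cdot)$ be the Stirling numbers of the second kind and put
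$$c_{n,r}=\frac{r^n\,(n+r)!}{r!\,S(n+r,r)}.$$
One has $c_{n,1}=(n+1)!$ and $c_{n,r}\le 2^n n!=\lim_{r\to\infty}c_{n,r}$.

\begin{Thm}\label{lech}
Let $X\subset\C^{n+r}$ be any variety of dimension $n\ge 1$, let $x\in X$, and let $I$ be an $\fm$-primary ideal of $\cO=\cO_{X,x}$.
\begin{itemize}
\item[(i)] If $x$ is an isolated singularity, then
$$e(I)^{1/n}\le\big(n!\,\ell(\cO/I)\big)^{1/n}+\tfrac12\,e(\Jac)^{1/n}.$$
\item[(ii)] If $I\subset\overline{\Jac}$ and $r\ge1$, then $e(I)\le c_{n,r}\,\ell(\cO/I)$.
\item[(iii)] If $I\subset\overline{\fa}$, then $e(I)\le\kappa_n\,\ell(\cO/I)$.
\end{itemize}
The constants $\frac12$ and $c_{n,r}$ are optimal for all $n\ge2$ and $r\ge1$.
\end{Thm}

We do not determine the best constant in Theorem \ref{main}. It lies between $2^nn!$ and $\kappa_n$, by Example \ref{cones}.

The closest earlier work on Theorem \ref{lech} that we know is by Huneke, Ma, Quy and Smirnov \cite{HMQS}. For isolated singularities in positive characteristic, they show that $e(\fm)$ can be replaced by $1+\varepsilon$ once the colength is large. Part (i) is an explicit version of that statement over $\C$.

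Inequalities among local Chern numbers have mostly been sought in connection with Durfee's conjecture, which asks for an \emph{upper} bound on $p_g$ in terms of the Milnor number $\mu$. See Enokizono \cite{Eno} for complete intersection surfaces. For hypersurfaces see Liu, Yau and Zhang \cite{LYZ} and the work of Du discussed there, which also use reduction modulo $p$. Kerner and N\'emethi \cite{KN} conjectured that $\mu\ge C_{n,r}\,p_g$ for $n\ge3$, with $C_{n,r}=\binom{n+r-1}{n}c_{n,r}/r^n$. Theorem \ref{main} is a \emph{lower} bound on $p_g$, and it does not settle their conjecture.

Both theorems come from one inequality, Theorem \ref{key}, which holds for arbitrary singularities. Its proof combines two familiar devices in characteristic $p$. We filter the quotient by a Frobenius power using monomials in the equations, as in Hilbert--Kunz theory \cite{MT}. We then differentiate to bring in the Jacobian matrix, as Bhatt and Singh do in \cite{BS}. Section \ref{sec-adj} controls the resulting terms by the adjoint ideal, using $L^2$ extension.

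Section \ref{sec-app} contains the applications:

\smallskip\noindent
{\bf i)} The leading Milnor class of a local complete intersection is at most $2^nn!$ times the cycle of its singular scheme, where $n$ is the codimension of that scheme (Corollary \ref{milnor-class}).

\smallskip\noindent
{\bf ii)} A lower bound for the volume of a resolution in terms of Fulton--Johnson numbers, and hence a criterion for general type (Corollary \ref{global}).

\smallskip\noindent
{\bf iii)} A version of Theorem \ref{main} for non-rational loci of any dimension (Corollary \ref{nonisolated}).

\section{Multiplicities and the Frobenius morphism}

Varieties are reduced and irreducible. In this section $X\subset\mathbb A^N$ is affine of dimension $n\ge1$, $r=N-n$, and $I$ is an $\fm$-primary ideal of $\cO=\cO_{X,x}$. We write $t_+=\max(t,0)$.

\subsection{Rees valuations}
In this subsection the ground field is any algebraically closed field. Let $W\to X$ be the normalized blow up of $I$, and write
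$$I\cO_W=\cO_W(-F),\qquad F=\sum_\nu \nu(I)\,E_\nu .$$
The orders of vanishing $\nu$ along the prime divisors $E_\nu$ are the \emph{Rees valuations} of $I$. The divisor $-F$ is ample on $W$, so the number $d_\nu=(-F)^{n-1}\cdot E_\nu$ is positive.

\begin{remark}\label{rees}
We use the following standard facts (see \cite{Ful,RS}). One has $e(I)=\sum_\nu d_\nu\,\nu(I)$. If $J$ is another $\fm$-primary ideal, then $\sum_\nu d_\nu\,\nu(J)$ is the mixed multiplicity $e(I^{[n-1]},J)$. By the inequality of Teissier and Rees--Sharp it is at most $e(I)^{(n-1)/n}e(J)^{1/n}$.
\end{remark}

For a vector $t=(t_\nu)$ of real numbers, set $\fb_t=\{h\in\cO:\nu(h)\ge t_\nu\text{ for all }\nu\}$.

\begin{lemma}\label{count}
There is a constant $C$ such that for all $t$,
$$\ell(\cO/\fb_t)\ \ge\ \frac1{n!}\sum_\nu \frac{d_\nu\,(t_\nu)_+^{\,n}}{\nu(I)^{n-1}}\ -\ C(1+|t|)^{n-1}.$$
\end{lemma}

\begin{proof}
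Let $\widetilde\cO$ be the normalization of $\cO$, and define $\widetilde\fb_t\subset\widetilde\cO$ by the same inequalities. Choose $c\ne0$ with $c\,\widetilde\cO\subset\cO$. Multiplication by $c$ embeds $\widetilde\cO/\widetilde\fb_{t'}$ in $\cO/\fb_t$, where $t'_\nu=t_\nu-\nu(c)$. It is therefore enough to prove the estimate for $\widetilde\cO/\widetilde\fb_t$.

For a set $\Sigma$ of Rees valuations, let $Z_\Sigma\subset W$ be the subscheme whose ideal consists of the functions $h$ with $\nu(h)\ge\nu(I)$ for all $\nu\in\Sigma$. Working over $\operatorname{Spec}\cO$, put $G_j=H^0(W,\cO_W(-jF))\subset\widetilde\cO$. By Serre vanishing, the restriction map
$$G_j\longrightarrow H^0\big(Z_\Sigma,\cO_{Z_\Sigma}(-jF)\big)$$
is onto for large $j$. By asymptotic Riemann--Roch its target has dimension
$$\frac{j^{n-1}}{(n-1)!}\sum_{\nu\in\Sigma}d_\nu\,\nu(I)+O(j^{n-2}),$$
with no error term when $n=1$. There are only finitely many sets $\Sigma$, so these statements are uniform in $\Sigma$.

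Take $\Sigma=\{\nu:(j+1)\nu(I)\le t_\nu\}$. Then the restriction map kills $(G_j\cap\widetilde\fb_t)+G_{j+1}$, so its rank is at most the length of $(G_j+\widetilde\fb_t)/(G_{j+1}+\widetilde\fb_t)$. Summing over $j\ge0$ gives the result.
\end{proof}

\subsection{The Jacobian matrix along a valuation}
From now on the ground field is $\C$. Fix generators of the ideal of $X$, and let $J_i\subset\cO$ be the ideal of $i\times i$ minors of their Jacobian matrix. This matrix has generic rank $r$ on $X$, and $J_r=\Jac$. We denote by $\cO_\nu$ the valuation ring of $\nu$.

\begin{definition}
The \emph{Jacobian exponents} of $\nu$ are the orders $\delta_1^\nu\le\dots\le\delta_r^\nu$ of the elementary divisors of the Jacobian matrix over $\cO_\nu$. Equivalently, $\delta^\nu_1+\dots+\delta^\nu_i=\nu(J_i)$ for $1\le i\le r$.
\end{definition}

\begin{lemma}\label{triangular}
Let $f_1,\dots,f_r$ be general $\C$-linear combinations of the generators. For each Rees valuation $\nu$ of $I$ there are vectors $\theta_1,\dots,\theta_r\in\cO_\nu^N$ such that
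$$df_i(\theta_j)=0\quad\text{for }j>i,\qquad \nu\big(df_i(\theta_i)\big)=\delta_i^\nu .$$
Moreover, the vectors $df(\theta_j)$ form a basis of the image of $df:\cO_\nu^N\to\cO_\nu^r$.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula and genericity, the maximal minors of $(df_1,\dots,df_i)$ generate $J_i\cO_\nu$, for each $i$ and each of the finitely many $\nu$. Column operations over the discrete valuation ring $\cO_\nu$ bring the matrix $df$ to lower triangular form. They do not change these ideals of minors. Hence the product of the first $i$ diagonal entries has order $\nu(J_i)$.
\end{proof}

\subsection{Colengths and the Frobenius morphism}

\begin{theorem}\label{key}
For every $\fm$-primary ideal $I$ one has
$$n!\,\ell(\cO/I)\ \ge\ \sum_\nu d_\nu\,\nu(I)\int_{[0,1]^r}\Big(1-\sum_{i=1}^r u_i\,\frac{\delta^\nu_i}{\nu(I)}\Big)_+^{\,n}du,$$
where the sum runs over the Rees valuations of $I$.
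\end{theorem}

When $X$ is smooth at $x$ all the exponents vanish, and this is Lech's inequality.

\begin{proof}
Spread out $X$, $x$, $I$, $W$, the divisors $E_\nu$ and the data of Lemma \ref{triangular} over a finitely generated subring of $\C$. Pass to a geometric fibre over a general closed point. Integrality, normality and the numbers $\ell(\cO/I)$, $d_\nu$ and $\nu(I)$ are preserved, and so are the displayed relations in Lemma \ref{triangular}. We may thus work over an algebraically closed field of characteristic $p>0$. The prime $p$ stays fixed, and $q$ denotes a power of $p$.

Let $R=\cO_{\mathbb A^N,x}$ and let $\mathfrak i\subset R$ be the inverse image of $I$. Write $\mathfrak i^{[q]}$ for the ideal generated by the $q$-th powers of the elements of $\mathfrak i$. Since $R$ is free of rank $q^N$ over its subring of $q$-th powers,
\begin{equation}\label{kunz}
\ell(R/\mathfrak i^{[q]})=q^N\,\ell(\cO/I).
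\end{equation}

Order the monomials $y^b=y_1^{b_1}\cdots y_r^{b_r}$ by total degree and then lexicographically, with $y_r\prec\dots\prec y_1$. We use the same symbol $\prec$ for exponents. Define
$$Q_b=\mathfrak i^{[q]}+(f^c:c\succeq b),\qquad Q_b^+=\mathfrak i^{[q]}+(f^c:c\succ b),\qquad \mathfrak j_b=(Q_b^+:f^b).$$
The $Q_b$ form a chain of ideals containing $\mathfrak i^{[q]}$, and $Q_b/Q_b^+\simeq R/\mathfrak j_b$. Hence
\begin{equation}\label{chain}
\ell(R/\mathfrak i^{[q]})\ \ge\sum_{0\le b_1,\dots,b_r<q}\ell(R/\mathfrak j_b).
\end{equation}
We claim that for each such $b$, each $h\in\mathfrak j_b$ and each Rees valuation $\nu$,
\begin{equation}\label{claim}
\nu(h|_X)\ \ge\ q\,\nu(I)-\sum_i b_i\delta_i^\nu .
\end{equation}

Let $z$ be the vector of coordinates on $\mathbb A^N$, and consider the Taylor homomorphism
$$T:R\longrightarrow\cO_\nu[[y_1,\dots,y_r]],\qquad z\longmapsto z|_X+\sum_j y_j\theta_j .$$
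It is defined on the local ring $R$ because $\nu$ is centred at $x$. The constant term of $T(g)$ is $g|_X$. Therefore $T(\mathfrak i)$ lies in the ideal generated by $I$ and the $y_j$, and $T(\mathfrak i^{[q]})$ lies in the ideal generated by $I^q$ and the $y_j^q$. As all $b_i<q$, the coefficient of $y^b$ in any element of $T(\mathfrak i^{[q]})$ has order at least $q\,\nu(I)$.

On the other hand,
$$T(f_i)=\sum_{j\le i}df_i(\theta_j)\,y_j+(\text{terms of degree}\ge2).$$
So the smallest monomial occurring in $T(f_i)$ is $y_i$, and the smallest monomial occurring in $T(f^c)$ is $y^c$. Since $h\in\mathfrak j_b$, there is a relation
$$hf^b-\sum_{c\succ b}h_cf^c\in\mathfrak i^{[q]}.$$
After applying $T$, the coefficient of $y^b$ on the left is $h|_X\prod_i df_i(\theta_i)^{b_i}$. This proves (\ref{claim}).

Thus $R/\mathfrak j_b$ surjects onto $\cO/\fb_t$, where $t_\nu$ is the right hand side of (\ref{claim}). By (\ref{kunz}), (\ref{chain}) and Lemma \ref{count},
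$$q^N\ell(\cO/I)\ \ge\ \frac{q^n}{n!}\sum_\nu d_\nu\,\nu(I)\sum_b\Big(1-\sum_i\frac{b_i}{q}\,\frac{\delta^\nu_i}{\nu(I)}\Big)_+^{\,n}-O(q^{N-1}).$$
Divide by $q^N$ and let $q\to\infty$.
\end{proof}

For $s=(s_1,\dots,s_r)$ with $s_i\ge0$, write
$$\Phi(s)=\int_{[0,1]^r}\Big(1-\sum u_is_i\Big)_+^{\,n}du.$$
This function is convex, symmetric, and non-increasing in each variable. In particular it does not increase when a group of variables is replaced by their mean, or by any larger common value.

\begin{proof}[Proof of Theorem \ref{lech} (i) and (ii)]
By Jensen's inequality, $\Phi(s)\ge(1-\frac12\sum s_i)_+^n$. Recall that $\sum_i\delta^\nu_i=\nu(\Jac)$. Insert this in Theorem \ref{key} and apply Jensen's inequality again, with weights $d_\nu\nu(I)/e(I)$. For arbitrary singularities we obtain
$$n!\,\ell(\cO/I)\ \ge\ e(I)\Big(1-\frac{\sum_\nu d_\nu\,\nu(\Jac)}{2\,e(I)}\Big)_+^{\,n}.$$
If $x$ is an isolated singularity then $\Jac$ is $\fm$-primary. Taking $n$-th roots and using Remark \ref{rees} gives (i).

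If $I\subset\overline{\Jac}$, then $\sum_i\delta_i^\nu\le\nu(I)$ for all $\nu$. So each integral in Theorem \ref{key} is at least
$$\Phi(\tfrac1r,\dots,\tfrac1r)=\frac1{r^n}\int_{[0,1]^r}(u_1+\dots+u_r)^n\,du=\frac{n!}{c_{n,r}}.$$
The last equality is read off from the coefficient of $w^n$ in $((e^w-1)/w)^r$. This proves (ii). The optimality of the constants is shown in Example \ref{cones}.
\end{proof}

\section{Inequalities for the adjoint ideal}\label{sec-adj}

Let $\nu$ be the order of vanishing along a prime divisor on a resolution of $X$. Its \emph{Mather discrepancy} $\widehat k_\nu$ is the least order of vanishing along that divisor of the forms $dg_1\wedge\dots\wedge dg_n$, with $g_i\in\cO_X$. The Mather--Jacobian multiplier ideal of \cite{EIM,dFD} is
$$\fa=\{g\in\cO_X:\ \nu(g)\ge\nu(\Jac)-\widehat k_\nu\ \text{ for all }\nu\}.$$
On a local complete intersection the image of $\Omega^n_X\to\omega_X$ is $\Jac\cdot\omega_X$. So a generator of $\omega_X$ has order $\widehat k_\nu-\nu(\Jac)$, and $\fa$ is the adjoint ideal of the Introduction.

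We need two bounds on the Jacobian exponents. The first concerns their sum.

\begin{lemma}\label{total}
If $\nu$ is a Rees valuation of $I$, then $\nu(\Jac)\le\nu(\fa)+n\,\nu(I)$.
\end{lemma}

\begin{proof}
Generators of $I$ define a finite map from $E_\nu$ to a projective space. So there are $g_1,\dots,g_n\in I$ such that $\nu(g_1)=\nu(I)$ and $g_2/g_1,\dots,g_n/g_1$ are algebraically independent on $E_\nu$. In characteristic zero the form
$$dg_1\wedge\dots\wedge dg_n=g_1^{\,n-1}\,dg_1\wedge d(g_2/g_1)\wedge\dots\wedge d(g_n/g_1)$$
then has order exactly $n\,\nu(I)-1$. Hence $\widehat k_\nu<n\,\nu(I)$. By definition, $\nu(\Jac)\le\nu(\fa)+\widehat k_\nu$.
\end{proof}

This is not enough by itself. If $r$ equal variables add up to $n+1\ge3$, then $\Phi$ is exponentially small in $r$. The second bound excludes this: once the $n$ largest exponents are removed, the others add up to at most $\nu(\fa)$.

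\begin{remark}\label{OT}
Let $B\subset\C^N$ be the unit ball. Let $G=(G_1,\dots,G_m)$ be holomorphic on $B$ with $|G|<1$, and suppose the $G_i$ generate the ideal of a reduced analytic set $Z$ of pure codimension $r$, smooth at $0\in Z$. Then every holomorphic function $g$ on $Z$ satisfies
$$|g(0)|^2\ \le\ C_N\int_{Z_{\rm reg}}\frac{|g|^2}{|\Lambda^r dG|^2}\,dV_Z,$$
with $C_N$ depending only on $N$. This follows from the Ohsawa--Takegoshi theorem in the form of \cite{Ohs}; see also \cite{Dem}.

Indeed, remove from $B$ a hypersurface that contains $Z_{\rm sing}$ but not $0$. On the remaining Stein manifold take the negative plurisubharmonic weight $r\log|G|^2$. Its residual measure on $Z$ is a fixed multiple of $|\Lambda^rdG|^{-2}dV_Z$. The theorem gives a holomorphic extension of $g$ whose squared $L^2$ norm is bounded by a constant times the integral above. Being square integrable, the extension is holomorphic on all of $B$, and the mean value inequality applies.
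\end{remark}

\begin{proposition}\label{minors}
If $r>n$, then $\fa\subset\overline{J_{r-n}}$. Consequently $\delta_1^\nu+\dots+\delta^\nu_{r-n}\le\nu(\fa)$ for every $\nu$.
\end{proposition}

\begin{proof}
In this proof $f=(f_1,\dots,f_m)$ denotes the full set of generators of the ideal of $X$. Let $g\in\fa$. Pull back the measure $|g|^2|\Lambda^rdf|^{-2}dV_X$ to a resolution that dominates the Nash blow up and the blow up of $\Jac$. By the definition of $\fa$ it has locally bounded density there. So this measure has finite mass on a neighbourhood of $x$.

Let $x_0$ be a smooth point of $X$ close to $x$. Let $\sigma_1\ge\dots\ge\sigma_r>0$ be the non-zero singular values of $df(x_0)$, and put $\sigma_i=0$ for $i>r$. The constants below do not depend on $x_0$.

After a constant unitary change of the $f_i$, which does not affect $|\Lambda^rdf|$, we have $|df_i(x_0)|=\sigma_i$. Second derivatives of $f$ are bounded near $x$. So there is a constant $C$ such that, for all small $\rho>0$, the functions
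$$G_i(w)=\frac{f_i(x_0+\rho w)}{C\rho\,(\sigma_i+\rho)}$$
satisfy $|G|<1$ on $B$. Since the $\sigma_i$ are non-increasing,
$$|\Lambda^r dG|\ \ge\ C^{-r}\,|\Lambda^r df|\,\prod_{i=1}^r(\sigma_i+\rho)^{-1}.$$
The rescaling multiplies volumes on $X$ by $\rho^{-2n}$. Remark \ref{OT} therefore gives
$$|g(x_0)|\ \le\ C'\rho^{-n}\prod_{i=1}^r(\sigma_i+\rho).$$

Now take $\rho=\varepsilon\,\sigma_{r-n}$, with $\varepsilon>0$ small and fixed. The first $r-n$ factors are at most $2\sigma_i$, and each of the last $n$ factors is at most $(1+\varepsilon^{-1})\rho$. Thus
$$|g(x_0)|\ \le\ C''\sigma_1\cdots\sigma_{r-n}\ \le\ C''\,|\Lambda^{r-n}df(x_0)|.$$
By continuity this holds on a neighbourhood of $x$ in $X$. Such an estimate characterizes integral dependence \cite{LT}, so $g\in\overline{J_{r-n}}$.
\end{proof}

\begin{proposition}\label{adjoint}
If $\nu(\fa)\le\nu(I)$ for every Rees valuation $\nu$ of $I$, then $e(I)\le\kappa_n\,\ell(\cO/I)$. In particular, Theorem \ref{lech} (iii) holds.
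\end{proposition}

\begin{proof}
Fix $\nu$ and put $s_i=\delta^\nu_i/\nu(I)$. Placing zeros in front of the $s_i$ does not change $\Phi(s)$, so we may assume $r\ge n$. Let $a=s_1+\dots+s_{r-n}$. By Proposition \ref{minors} we have $a\le1$. By Lemma \ref{total} the last $n$ variables add up to at most $n+1-a$, so their mean is at most $2-a$.

Replace these $n$ variables by $2-a$, and apply Jensen's inequality in $u_1,\dots,u_{r-n}$. We get
$$\Phi(s)\ \ge\ (2-a)^n\int_{[0,1]^n}\big(\tfrac12-v_1-\dots-v_n\big)_+^{\,n}\,dv\ =\ (2-a)^n\,\frac{n!}{4^n(2n)!}\ \ge\ \frac{n!}{\kappa_n}.$$
Theorem \ref{key} and Remark \ref{rees} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The ideal $\fa$ is $\fm$-primary, and Proposition \ref{adjoint} with $I=\fa$ gives $e(\fa)\le\kappa_np_g$.

Let $\mathfrak q\subset\fa$ be a minimal reduction. As $\cO$ is Cohen--Macaulay, $\mathfrak q$ is generated by a regular sequence, and $\ell(\cO/\mathfrak q^m)=\binom{m+n-1}{n}e(\fa)$. Products of $m$ sections of $\omega_Y$ are sections of $\omega_Y^{\otimes m}$, so $\mathfrak q^m\omega_X^{\otimes m}\subset\pi_*\omega_Y^{\otimes m}$. Hence
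$$\gamma_m\le\binom{m+n-1}{n}e(\fa).$$
The case $m=1$ completes (i). Parts (ii) and (iii) follow at once.
\end{proof}

\begin{example}\label{cones}
Let $X\subset\C^{n+r}$, with $n\ge2$, be the cone over a smooth complete intersection of $r$ hypersurfaces of large degree $d$. Then
$$\overline{\Jac}=\fm^{r(d-1)},\qquad \fa=\fm^{r(d-1)-n+1},\qquad e(\fm^k)=d^rk^n,\qquad \vol(X,0)=e(\fa).$$
The Hilbert series of $X$ gives
$$\ell(\cO/\fm^k)=\sum_{\substack{0\le b_1,\dots,b_r<d\\ |b|<k}}\binom{k-1-|b|+n}{n},\qquad |b|=b_1+\dots+b_r.$$
If $k=rd+O(1)$ and $d\to\infty$, this is a Riemann sum, and $e(\fm^k)/\ell(\cO/\fm^k)$ tends to $c_{n,r}$. So the constant in Theorem \ref{lech} (ii) is optimal. Also $\vol(X,0)/p_g\to c_{n,r}$, so no constant smaller than $2^nn!$ can work in Theorem \ref{main}.

For fixed $d$ and $k\to\infty$, the same formula shows that
$$e(\fm^k)^{1/n}-\big(n!\,\ell(\cO/\fm^k)\big)^{1/n}\ \longrightarrow\ \tfrac12\,d^{\,r/n}\big(r(d-1)-n+1\big).$$
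Since $e(\Jac)^{1/n}=d^{\,r/n}r(d-1)$, the constant $\frac12$ in Theorem \ref{lech} (i) is optimal too.
\end{example}

\begin{remark}\label{gor}
The cone over an elliptic normal curve of degree $d\ge3$ is Gorenstein, with $\pi_*\omega_Y^{\otimes m}=\fm^m\omega_X^{\otimes m}$. It has $p_g=1$ and volume $d$. Hence the complete intersection hypothesis in Theorem \ref{main} cannot be weakened to the Gorenstein condition.
\end{remark}

\section{Applications to characteristic classes}\label{sec-app}

\subsection{Milnor classes and the singular scheme}
Let $(X,x)\subset\C^{n+r}$ be an isolated complete intersection singularity, with $n\ge2$. Let $\mu$ be its Milnor number and $\mu'$ that of a general hyperplane section. The Jacobian module $M\subset\cO^r$ is the image of $df$. Its Buchsbaum--Rim multiplicity is $\mu+\mu'$ \cite{Gaf}, which means that
$$\ell(\operatorname{Sym}^k\cO^r/M^k)=(\mu+\mu')\,\frac{k^{n+r-1}}{(n+r-1)!}+O(k^{n+r-2}).$$

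\begin{theorem}\label{milnor}
With this notation,
$$\frac1{r^n}\binom{n+r-1}{n}\,e(\Jac)\ \le\ \mu+\mu'\ \le\ e(\Jac)\ \le\ c_{n,r}\,\ell(\cO/\overline{\Jac}).$$
Moreover, every $\fm$-primary ideal $I$ satisfies
$$\big(e(I)/n!\big)^{1/n}\ \le\ \ell(\cO/I)^{1/n}+\tfrac12(\mu+\mu')^{1/n}.$$
\end{theorem}

\begin{proof}
The last inequality of the chain is Theorem \ref{lech} (ii).

For the middle one, let $l$ be a general linear form and $J_l$ the ideal of maximal minors of $(df,dl)$. By the L\^e--Greuel formula \cite{Loo}, $\mu+\mu'=\ell(\cO/J_l)$. This is at most $e(J_l)$ because $\cO$ is Cohen--Macaulay. On the Nash blow up, $dl$ is a general section of a globally generated bundle of rank $n$. It has no zeros on the fibre over $x$, whose dimension is less than $n$. Hence $J_l$ is a reduction of $\Jac$, and $e(J_l)=e(\Jac)$.

For the first one, take $I=\Jac$ in Lemmas \ref{count} and \ref{triangular}. Identify $\operatorname{Sym}\cO^r$ with $\cO[T_1,\dots,T_r]$, ordered lexicographically with $T_1>\dots>T_r$. Over $\cO_\nu$ the module $M$ has a basis with leading terms $df_i(\theta_i)T_i$. So if an element of $M^k$ has leading term $hT^b$, then $\nu(h)\ge\sum_i b_i\delta_i^\nu$. By Lemma \ref{count} and Jensen's inequality,
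\begin{align*}
\ell(\operatorname{Sym}^k\cO^r/M^k)&\ge\frac1{n!}\sum_\nu\frac{d_\nu}{\nu(\Jac)^{n-1}}\sum_{|b|=k}\Big(\sum_ib_i\delta^\nu_i\Big)^n-O(k^{n+r-2})\\
&\ge\frac{k^{r-1}}{(r-1)!}\cdot\frac{k^n}{r^n\,n!}\,e(\Jac)-O(k^{n+r-2}).
\end{align*}
Comparing leading coefficients proves the first inequality. It implies $e(\Jac)\le n!(\mu+\mu')$, and the final assertion then follows from Theorem \ref{lech} (i).
\end{proof}

\begin{corollary}\label{milnor-class}
Let $Z$ be a normal variety defined by a regular section of a vector bundle on a projective manifold. Suppose that its singular scheme $\operatorname{Sing}Z$, defined by $\Jac$, has dimension $s$ and codimension $n$ in $Z$. Write the $s$-dimensional part of its cycle as $\sum_S m_S[S]$. Then the $s$-dimensional Milnor class of $Z$ is
$$\mathcal M_s(Z)=(-1)^s\sum_S\mu_S[S],\qquad\text{with}\quad 0<\mu_S\le2^nn!\,m_S .$$
\end{corollary}

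\begin{proof}
The formula holds with $\mu_S$ equal to the Milnor number of a transversal slice at a general point of $S$ \cite{BLSS}. This slice is an isolated complete intersection singularity of dimension $n$. Its Jacobian ideal is a reduction of the restriction of $\Jac$, because by Whitney's condition (a) the slice is transversal to all limits of tangent spaces of $Z$ at that point. So the integral closure of its Jacobian ideal has colength at most $m_S$. Now apply Theorem \ref{milnor}.
\end{proof}

\subsection{Chern numbers of a resolution}
For a projective local complete intersection,
$$K_X^n=(-1)^n\int_Xc_1(\tau(X))^n\qquad\text{and}\qquad\chi(\omega_X)=(-1)^n\int_X\operatorname{td}(\tau(X))$$
are Chern numbers of the virtual tangent bundle \cite{Ful}.

\begin{corollary}\label{global}
Let $X$ be a normal projective local complete intersection of dimension $n\ge2$, with $K_X$ nef and with finitely many non-rational points. Let $Y$ be a resolution. Then
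$$\vol(K_Y)\ \ge\ K_X^n-\kappa_n\big(\chi(\omega_X)-\chi(\omega_Y)\big).$$
In particular, $Y$ is of general type whenever the right hand side is positive.
\end{corollary}

\begin{proof}
By Grauert--Riemenschneider vanishing, $\chi(\omega_X)-\chi(\omega_Y)=\sum_xp_g(X,x)$. Also $h^0(mK_Y)\ge h^0(mK_X)-\sum_x\gamma_m(X,x)$. Apply Theorem \ref{main} (ii) and let $m\to\infty$.
\end{proof}

\subsection{Non-isolated singularities}
When the non-rational locus has positive dimension, the role of $p_g$ is played by the Hilbert--Samuel function of the scheme defined by $\fa$.

\begin{corollary}\label{nonisolated}
Let $X$ be any complex variety of dimension $n$, and $x$ a point at which $\fa$ vanishes. Let $k$ be an integer with $k\ge\nu(\fa)/\nu(\fm)$ for all Rees valuations $\nu$ of $\fm$. Then
$$e(\fa+\fm^k)\ \le\ \kappa_n\,\ell\big(\cO/(\fa+\fm^k)\big).$$
\end{corollary}

\begin{proof}
Let $\nu$ be a Rees valuation of $I=\fa+\fm^k$, and suppose that $\nu(\fa)>\nu(I)$. Then the finite map defined on $E_\nu$ by the generators of $I$ is given by those of $\fm^k$ alone. So $\nu$ is a Rees valuation of $\fm$ with $\nu(\fa)>k\,\nu(\fm)$, contrary to the choice of $k$. Hence Proposition \ref{adjoint} applies.
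\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} B. Bhatt, A. K. Singh, \emph{The $F$-pure threshold of a Calabi--Yau hypersurface}, Math. Ann. 362 (2015).

\bibitem{BLSS} J.-P. Brasselet, D. Lehmann, J. Seade, T. Suwa, \emph{Milnor classes of local complete intersections}, Trans. Amer. Math. Soc. 354 (2002).

\bibitem{CMS} R. Callejas-Bedregal, M. F. Z. Morgado, J. Seade, \emph{On the Chern classes of singular complete intersections}, arXiv:1909.01117.

\bibitem{dFD} T. de Fernex, R. Docampo, \emph{Jacobian discrepancies and rational singularities}, J. Eur. Math. Soc. 16 (2014).

\bibitem{Dem} J.-P. Demailly, \emph{Extension of holomorphic functions defined on non reduced analytic subvarieties}, in: The legacy of Bernhard Riemann after one hundred and fifty years, Vol. I, International Press, 2016.

\bibitem{EIM} L. Ein, S. Ishii, M. Musta\c{t}\u{a}, \emph{Multiplier ideals via Mather discrepancy}, Adv. Stud. Pure Math. 70 (2016).

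\bibitem{Eno} M. Enokizono, \emph{Durfee-type inequality for complete intersection surface singularities}, Duke Math. J. 170 (2021).

\bibitem{Ful} W. Fulton, \emph{Intersection theory}, Springer, 1984.

\bibitem{Gaf} T. Gaffney, \emph{Multiplicities and equisingularity of ICIS germs}, Invent. Math. 123 (1996).

\bibitem{HMQS} C. Huneke, L. Ma, P. H. Quy, I. Smirnov, \emph{Asymptotic Lech's inequality}, Adv. Math. 372 (2020).

\bibitem{Ish} S. Ishii, \emph{The asymptotic behavior of plurigenera for a normal isolated singularity}, Math. Ann. 286 (1990).

\bibitem{KN} D. Kerner, A. N\'emethi, \emph{The `corrected Durfee's inequality' for homogeneous complete intersections}, Math. Z. 274 (2013).

\bibitem{Kn} F. W. Kn\"oller, \emph{2-dimensionale Singularit\"aten und Differentialformen}, Math. Ann. 206 (1973).

\bibitem{Lech} C. Lech, \emph{Note on multiplicities of ideals}, Ark. Mat. 4 (1960).

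\bibitem{LT} M. Lejeune-Jalabert, B. Teissier, \emph{Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e}, Ann. Fac. Sci. Toulouse Math. 17 (2008).

\bibitem{LYZ} Z. Liu, S. S.-T. Yau, M. Zhang, \emph{The generalized Yau geometric conjecture in higher dimensions}, arXiv:2612.21717.

\bibitem{Loo} E. Looijenga, \emph{Isolated singular points on complete intersections}, London Math. Soc. Lecture Note Ser. 77, 1984.

\bibitem{MT} P. Monsky, P. Teixeira, \emph{$p$-fractals and power series I}, J. Algebra 280 (2004).

\bibitem{Ohs} T. Ohsawa, \emph{On the extension of $L^2$ holomorphic functions V. Effects of generalization}, Nagoya Math. J. 161 (2001).

\bibitem{RS} D. Rees, R. Y. Sharp, \emph{On a theorem of B. Teissier on multiplicities of ideals in local rings}, J. London Math. Soc. 18 (1978).

\bibitem{SS} J. Seade, T. Suwa, \emph{An adjunction formula for local complete intersections}, Internat. J. Math. 9 (1998).

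\end{thebibliography}

\end{document}
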